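\documentclass[leqno,12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathbb A}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}
\newcommand{\pt}[1]{\smallbreak\noindent{\rm(#1)}\enspace}

\begin{document}

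\title[Strict wonderful varieties and Serre's relations]
{Classification of strict wonderful varieties via Serre's relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bravi and Cupit-Foutou that every spherical system without simple spherical roots comes from a unique wonderful variety. The isotropy Lie algebra is built from those of the rank one subvarieties, one weight at a time, by means of the local structure theorem and Serre's relations. The same induction gives existence and uniqueness. It needs neither a list of primitive systems nor invariant Hilbert schemes.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Wonderful varieties generalise the compactifications of symmetric spaces built by De Concini and Procesi \cite{DP}. Luna proposed in \cite{Lu01} to classify them by combinatorial data, the spherical systems. Bravi and Cupit-Foutou \cite{BCF10} established this classification for the systems in which no spherical root is a simple root. These include the systems of all \emph{strict} wonderful varieties, those in which every stabiliser is selfnormalising.

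Two methods are known for the existence part. The first one, followed in \cite{BCF10}, reduces the problem to primitive systems, lists them (66 entries) and finds a subgroup for each. It draws on the classifications of rank two wonderful varieties, reductive spherical subgroups, spherical nilpotent orbits and model spaces. Bravi and Pezzini \cite{BP} completed this method for all spherical systems. The second one, due to Cupit-Foutou \cite{CF08,CF09}, obtains the variety from an invariant Hilbert scheme \cite{AB}. It requires the computation of the tangent space of that scheme (\cite{BCF08} in the strict case) and of an obstruction space. Uniqueness is a special case of a theorem of Losev \cite{Lo}, reproved through moduli theory in \cite{ACF}.

We prove both parts by working inside the Lie algebra of the group. A wonderful variety is encoded by a family of subalgebras with one parameter for each spherical root. On the coordinate axes the family is prescribed by the rank one varieties, and we extend it one monomial at a time. Serre's relations involve two simple roots each, so only two colours have to be considered at once. If the monomial involves a further colour, the local structure theorem provides a solution for these two, and the solutions for the various pairs can be made to agree. What is left is a monomial in two variables supported on two colours. There, either a weight argument applies, or an involution or a symplectic plane gives the answer.

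The results used without proof are stated as (F1)--(F5) below, together with the classical list of rank one symmetric pairs. The case analysis that remains concerns pairs of spherical roots and fills Section~\ref{pairs}. As in \cite{BCF10}, simple spherical roots are not treated.

The closest earlier work is \cite{CF08,CF09}. The plan of deforming a horospherical object over an affine space whose weights are the spherical roots comes from there and from \cite{AB,BCF08}. Degenerations of isotropy algebras were studied by Brion \cite{Br}. Lemma~\ref{local} is an infinitesimal form of the local structure theorem \cite{BLV}, in Knop's version \cite{Kn94}; that theorem is also an inductive tool in \cite{Lo}. The passage from subalgebras to varieties follows the pattern of \cite{DP}. Bravi and Luna \cite{BL} asked whether wonderful varieties can be rebuilt from their subvarieties of low rank. For model varieties, Zhou \cite{Zh} has recently written down deformed Chevalley generators explicitly, and obtained the corresponding case of the invariant vectors of Lemma~\ref{invariants}.

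\smallbreak\noindent\textbf{Organisation of the paper.}
Sections 2 and 3 contain the background on wonderful varieties and spherical systems. Section 4 translates varieties into families of Lie algebras. In Section 5 we state the theorem and reduce it to two propositions on these families. Section 6 contains the proofs.

\smallbreak\noindent\textbf{Main notation.}
The group $G$ is complex, semisimple and simply connected. Its centre is assumed to act trivially on all wonderful varieties, so that these are varieties for the adjoint group. We fix opposite Borel subgroups $B,B^-$ with $B\cap B^-=T$. We write $\Phi$ for the roots, $S$ for the simple roots (with Bourbaki's numbering), and $f_\alpha\in\fg$ for a root vector of weight $-\alpha$. For $\nu\in\N S$, the set of simple roots occurring in $\nu$ is $\supp\nu$, and $\fg(\nu)$ is the semisimple subalgebra with these simple roots. The simple $G$-module of highest weight $\mu$ is $V(\mu)$, with highest weight vector $v_\mu$.

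\section{Wonderful varieties}

\subsection{Definitions}

\begin{definition}
A smooth complete irreducible $G$-variety $X$ is \emph{wonderful of rank $r$} if it has $r$ smooth $G$-stable prime divisors, with normal crossings and a common point, such that two points are in the same orbit exactly when they lie on the same ones among these divisors. It is \emph{strict} if all stabilisers are selfnormalising.
\end{definition}

Such a variety is spherical, that is, it has a dense $B$-orbit \cite{Lu96}. Its \emph{colours} are the $B$-stable prime divisors which are not $G$-stable. There is a unique $B^-$-fixed point. Its stabiliser is opposite to a parabolic subgroup $P_X\supset B$, whose set of simple roots is denoted by $S^p_X$. The weights of $T$ in the normal space to the closed orbit at this point form the set $\Sigma_X$ of \emph{spherical roots}.

\subsection{Known results}

\pt{F1} \emph{Local structure} (\cite{BLV}; \emph{see} \cite[Section~3]{Pe}). Write $P_X=P^uL$ with $L\supset T$ a Levi subgroup. The complement of the colours is $P_X$-isomorphic to $P^u\times\A^{\Sigma_X}$, where $L$ acts linearly on $\A^{\Sigma_X}$ through the characters $\sigma\in\Sigma_X$. This open set meets every orbit, and the coordinates $x_\sigma$ are equations on it of the $G$-stable prime divisors.

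\pt{F2} \emph{Rank one} (\cite{Ah}; \emph{see} \cite[Section~1.1]{BL}). A wonderful variety of rank one is determined by $S^p_X$ and its spherical root. This spherical root is orthogonal to $S^p_X$ and, unless it is a simple root, it appears in the table of Section~\ref{table}.

\pt{F3} \emph{Completeness} (\cite[Theorem~4.2 and Corollary~6.2]{Kn91}). Suppose that a spherical variety of rank one has a $G$-stable prime divisor, and that its generic stabiliser contains no maximal unipotent subgroup of $G$. Then it is complete, its valuation cone being the half-line spanned by that divisor.

\pt{F4} \emph{Strictness} (\cite[Section~3]{Pe}). A wonderful variety $X$ is strict if and only if $(S^p_X,\Sigma_X)$ satisfies condition (R) below. This condition excludes simple spherical roots.

\section{Spherical systems}

\begin{definition}
A \emph{spherical system} (without simple spherical roots) is a pair $(S^p,\Sigma)$, where $S^p\subset S$ and $\Sigma\subset\N S\setminus S$ has no two proportional elements, such that:
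\pt{S} for each $\sigma\in\Sigma$, some wonderful variety $X$ has $S^p_X=S^p$ and $\Sigma_X=\{\sigma\}$;
\pt{$\Sigma1$} if $\alpha\in S$ and $2\alpha\in\Sigma$, then $\langle\alpha^\vee,\sigma\rangle\in-2\N$ for all $\sigma\in\Sigma\setminus\{2\alpha\}$;
\pt{$\Sigma2$} if $\alpha,\alpha'\in S$ are orthogonal and $\alpha+\alpha'\in\Sigma$, then $\alpha^\vee$ and $\alpha'^\vee$ agree on $\Sigma$.
\smallbreak\noindent It is \emph{strict} if moreover
\pt{R} for no $\sigma\in\Sigma$ is there a wonderful variety $X$ with $S^p_X=S^p$ and $\Sigma_X=\{2\sigma\}$.
\end{definition}

The exclusion of proportional elements is the usual convention \cite[Section~1.2]{BL}; it is tacit in \cite{BCF10}. From now on a spherical system $(S^p,\Sigma)$ is fixed. We call the vertices of the Dynkin diagram \emph{black} if they are in $S^p$, and \emph{white} otherwise. The next lemma is proved in Section~\ref{pairs}.

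\begin{lemma}\label{independent}
The set $\Sigma$ is linearly independent.
\end{lemma}

\subsection{Loops and links}\label{table}

By (S) and (F2), each $\sigma\in\Sigma$ appears in the following table. The labels are those of \cite{BCF10}. The last column gives the white vertices of $\supp\sigma$, which we call the white vertices of $\sigma$.
\[
\begin{array}{llll}
\text{label}&\text{support}&\sigma&\text{white}\\ \hline
a'(1)&\mathsf A_1&2\alpha_1&\alpha_1\\
aa(1,1)&\mathsf A_1\times\mathsf A_1&\alpha_1+\alpha_1'&\alpha_1,\alpha_1'\\
b(n),\ b'(n)&\mathsf B_n,\ n\ge2&\alpha_1+\dots+\alpha_n,\text{ its double}&\alpha_1\\
c(n)&\mathsf C_n,\ n\ge3&\alpha_1+2\alpha_2+\dots+2\alpha_{n-1}+\alpha_n&\alpha_2\\
d(n)&\mathsf D_n,\ n\ge3&2\alpha_1+\dots+2\alpha_{n-2}+\alpha_{n-1}+\alpha_n&\alpha_1\\
f(4)&\mathsf F_4&\alpha_1+2\alpha_2+3\alpha_3+2\alpha_4&\alpha_4\\ \hline
b^{**}(3)&\mathsf B_3&\alpha_1+2\alpha_2+3\alpha_3&\alpha_3\\
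g(2),\ g'(2)&\mathsf G_2&2\alpha_1+\alpha_2,\text{ its double}&\alpha_1\\ \hline
a(n)&\mathsf A_n,\ n\ge2&\alpha_1+\dots+\alpha_n&\alpha_1,\alpha_n\\
b^*(n)&\mathsf B_n,\ n\ge3&\alpha_1+\dots+\alpha_n&\alpha_1,\alpha_n\\
c^*(n)&\mathsf C_n,\ n\ge2&\alpha_1+2\alpha_2+\dots+2\alpha_{n-1}+\alpha_n&\alpha_1,\alpha_2\\
g^*(2)&\mathsf G_2&\alpha_1+\alpha_2&\alpha_1,\alpha_2
\end{array}
\]
We call $\sigma$ a \emph{loop} in the first two blocks and a \emph{link} in the third. Every link is a root.

The loops of the first block are called \emph{symmetric}. Their diagrams are the Satake diagrams of the pairs $(\mathfrak{so}_{m+1},\mathfrak{so}_m)$ with $m\ge2$, $(\mathfrak{sp}_{2n},\mathfrak{sp}_2\oplus\mathfrak{sp}_{2n-2})$ and $(\mathfrak f_4,\mathfrak{so}_9)$; \emph{see} \cite[Chapter~X]{He}. This means the following. Let $w$ be the longest element of the Weyl group of $S^p$. Let $\iota$ act on $\supp\sigma$ as $-w$ on black vertices, by exchanging the white vertices if there are two, and by fixing the white vertex otherwise. Then $\iota$ is a diagram automorphism fixing $\sigma$. The algebra $\fg(\sigma)$ has an involution $\theta_\sigma$ which acts on roots as $-w\iota$ and fixes the root vectors of weights $\pm\delta$ for $\delta$ black. For $\alpha$ white, $\alpha-\theta_\sigma\alpha$ equals $\sigma$ or $2\sigma$.

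\subsection{Colours associated to a spherical system}

The set $\Delta$ of \emph{colours} is the set of classes of white vertices, for the equivalence relation generated by $\alpha\sim\alpha'$ when $\alpha\perp\alpha'$ and $\alpha+\alpha'\in\Sigma$. A loop pairs positively with its white vertices and non-positively with all other simple roots. So, by ($\Sigma2$), its white vertices form exactly one colour. In particular a colour has at most two elements.

For $D\in\Delta$, let $\omega_D$ be the sum of the fundamental weights of the elements of $D$, doubled if $D=\{\alpha\}$ and $2\alpha\in\Sigma$. The axioms give
\[
\Sigma\subset\Lambda:=\bigoplus_{D\in\Delta}\mathbb Z\,\omega_D .
\]
The \emph{colours of} $\nu\in\N\Sigma$ are those which meet $\supp\nu$. We call $\nu$ \emph{mixed} if at least two elements of $\Sigma$ occur in it.

\subsection{The spherical system of a wonderful variety}

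\pt{F5} (\cite{Lu01}; \emph{see} also \cite[Section~30]{Ti}.) If $X$ is wonderful and $\Sigma_X\cap S=\emptyset$, then $(S^p_X,\Sigma_X)$ is a spherical system. The colours of $X$ are indexed by those of this system, and the canonical section of the colour $D$ is a $P_X$-eigenvector of weight $\omega_D$.

\section{Infinitesimal dictionary of wonderful varieties}

\subsection{Deformations}

Let $P=P^uL\supset B$ be the parabolic subgroup attached to $S^p$, with $L\supset T$. Write $\fg=\fn\oplus\fl\oplus\fu$, where $\fu$ is the Lie algebra of $P^u$ and $\fn$ is its opposite. The elements of $\Lambda$ are characters of $L$. Let $\fl_0$ be their common kernel in $\fl$, and let $\fa$ be a complement of $\fl_0$ contained in the centre of $\fl$. Then $\fg$ is the direct sum of the subalgebras
\[
\fh_0=\fl_0\oplus\fn\qquad\text{and}\qquad\fm=\fa\oplus\fu .
\]

Let $R=\C[x_\sigma:\sigma\in\Sigma]$. Its monomials are written $x^\nu$ with $\nu\in\N\Sigma$, and $L$ acts on $x^\nu$ by the character $-\nu$. The letter $A$ always denotes a quotient of $R$ by a proper monomial ideal. An example is the polynomial ring $R_{\Sigma'}$ in the variables indexed by a subset $\Sigma'\subset\Sigma$; we write $R_\sigma=\C[x_\sigma]$. For an $L$-module $V$ we put $V_A=V\otimes A$ and denote by $V^{(\nu)}$ the eigenspace of the character $\nu$ of $L$. Thus $V_A^L=\bigoplus x^\nu V^{(\nu)}$.

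\begin{definition}\label{deformation}
A \emph{deformation over $A$} is an $L$-stable Lie $A$-subalgebra $\fh\subset\fg_A$ such that $\fl_0\subset\fh$ and $\fg_A=\fh\oplus\fm_A$.
\end{definition}

A deformation is spanned by $\fl_0$ and the elements
\[
\hat f=f+\sum_{\nu}x^\nu z_\nu(f)\quad(f\in\fn),\qquad z_\nu\in\Hom(\fn,\fm)^{(\nu)} .
\]
Here $z_0=0$, since $\fn$ and $\fm$ have no weight in common. Conversely, given maps $z_\nu$ define a deformation when the $\fm_A$-components of the brackets $[\hat f,\hat f']$ vanish. The coefficient of $x^\nu$ in this \emph{bracket equation} lies in $\Hom(\bigwedge^2\fn,\fm)^{(\nu)}$, and involves only the $z_\mu$ such that $x^\mu$ divides $x^\nu$.

By the graded Nakayama lemma, and because $\N\Sigma$ contains no simple root,
\begin{equation}\label{generators}
\fh\text{ is generated by $\fl_0$ and the $\hat f_\alpha$ ($\alpha$ white), and }\hat f_\alpha\in f_\alpha+\fu_A .
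\end{equation}

The unipotent group $\Gamma(A)=\exp(\fu_A^L)$ commutes with $L$ and preserves $\fm_A$, so it acts on deformations. It maps onto $\Gamma(A')$ when $A'$ is a quotient of $A$. Two deformations are \emph{conjugate} if they are in the same orbit. They are \emph{equivalent} if they become conjugate after the variables in one of them are multiplied by non-zero scalars.

\subsection{Localisation and parabolic induction}

For $J\subset\Delta$, let $S_J$ be the union of $S^p$ and of the colours in $J$. Let $\fp_J=\fl_J\oplus\fu^J$ be the corresponding standard parabolic subalgebra, $\fn^J$ the opposite of $\fu^J$, and $\fn_J=\fn\cap\fl_J$. Note that $\fm\subset\fp_J$. We write $D$ for $\{D\}$.

Replacing $\fg$ by $\fp_J$ in Definition~\ref{deformation} defines \emph{$J$-deformations}. They satisfy \eqref{generators}, with $\alpha\in S_J$. The \emph{localisation} $\fh|_J=\fh\cap(\fp_J)_A$ of a deformation, or of a $J'$-deformation with $J'\supset J$, is a $J$-deformation.

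A $J$-deformation $\fk$ is \emph{split} if $\fk\subset(\fl_J)_A$. By weights, this means that $z_\nu=0$ unless $\supp\nu\subset S_J$. In that case $\fk$ is the localisation of the \emph{induced} deformation $\fk\oplus\fn^J_A$. A $J$-deformation is \emph{standard} if it is conjugate to a split one.

\subsection{The variety of a deformation}

Let $\fh$ be a deformation over $R_{\Sigma'}$. We denote by $\fh(x)\subset\fg$ its fibre at $x\in\A^{\Sigma'}$ and, for $\sigma\in\Sigma'$, by $\fh_\sigma$ its reduction to $R_\sigma$.

\begin{proposition}\label{dictionary}
One can attach to each deformation $\fh$ over $R_{\Sigma'}$ a smooth spherical variety $Y(\fh)$ for the adjoint group, with the following properties.
\pt{i} It has rank $|\Sigma'|$ and as many $G$-stable prime divisors. Its generic isotropy algebra is $\fh(1,\dots,1)\oplus(\fa\cap\bigcap_{\sigma\in\Sigma'}\ker\sigma)$. If it is complete, it is wonderful with system $(S^p,\Sigma')$.
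\pt{ii} Its orbit closures of rank one are the $Y(\fh_\sigma)$. It is complete if and only if they all are.
\pt{iii} Every wonderful variety with system $(S^p,\Sigma')$ is isomorphic to some $Y(\fh)$.
\pt{iv} $Y(\fh)$ and $Y(\fh')$ are isomorphic if and only if $\fh$ and $\fh'$ are equivalent.
\end{proposition}

\section{Classification of strict wonderful varieties}\label{classification}

\begin{theorem}[\cite{BCF10}]\label{main}
For a semisimple group of adjoint type, every spherical system without simple spherical roots is the system of a wonderful variety, which is unique up to equivariant isomorphism. In particular, strict spherical systems classify strict wonderful varieties.
\end{theorem}

The second assertion follows from the first by (F4) and (F5).

By (S), (F2) and Proposition~\ref{dictionary}, there is for each $\sigma\in\Sigma$ exactly one equivalence class of deformations over $R_\sigma$ whose variety is complete. Fix a representative $\fr_\sigma$. Rescaling $x_\sigma$, or conjugating by $\Gamma(R_\sigma)\subset\Gamma(R_{\Sigma'})$, does not affect the reductions to the other axes. Hence
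\begin{equation}\label{normalise}
\begin{gathered}
\text{if $Y(\fh)$ is complete, then $\fh$ is equivalent to a deformation}\\
\text{whose reductions to the axes are the $\fr_\sigma$, $\sigma\in\Sigma'$.}
\end{gathered}
\end{equation}
In view of Proposition~\ref{dictionary}, the theorem now follows from the next two statements.

\begin{proposition}\label{uniqueness}
Two deformations over $A$ which coincide modulo the mixed monomials are conjugate.
\end{proposition}

\begin{proposition}\label{existence}
There is a deformation $\fh$ over $R$ with $\fh_\sigma=\fr_\sigma$ for all $\sigma\in\Sigma$.
\end{proposition}

\section{Proofs}

\subsection{Pairs of spherical roots}\label{pairs}

Since $\Sigma\perp S^p$, a black vertex adjacent to the support of a spherical root belongs to that support. So the support consists of the white vertices and of the components of $S^p$ adjacent to them. By the table, two elements of $\Sigma$ with the same white vertices are proportional, hence equal. We use these remarks freely.

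\begin{lemma}\label{looplink}
Let a loop $\sigma\in\Sigma$ and a link $\tau\in\Sigma$ share a white vertex $\alpha$. Then $\sigma\perp\tau$ and, in the numbering of $\supp\tau$, one of the following holds.
\pt{B} $\tau$ is of type $b^*(4)$ and $\sigma=\alpha_2+2\alpha_3+3\alpha_4$.
\pt{C} $\tau$ is of type $c^*(n)$, and $\sigma$ is $2\alpha_1$, or $\alpha_1+\alpha'$ with $\alpha'\perp\supp\tau$.
\end{lemma}

\begin{proof}
Suppose that $\alpha$ has a black neighbour. Then $\supp\sigma$ is obtained from $\supp\tau$ by deleting the other white vertex. This leaves a diagram of rank at least $2$, either of type $\mathsf A$ or $\mathsf C$ with its first vertex white, or of type $\mathsf B$ with its last vertex white. The only such loop is $b^{**}(3)$, and we get (B).

Otherwise $\sigma$ is $2\alpha$ or $\alpha+\alpha'$, and $\tau$ is of type $a(2)$, $g^*(2)$ or $c^*(n)$. The white vertices of $\tau$ are adjacent, so $\alpha'\notin\supp\tau$. Thus $\langle\alpha'^\vee,\tau\rangle\le0$, with equality exactly when $\alpha'\perp\supp\tau$, which is automatic in type $\mathsf G_2$. Now $\langle\alpha^\vee,\tau\rangle$ is $0$ for $\alpha_1$ in $c^*(n)$, is $-1$ for $\alpha_1$ in $g^*(2)$, and is $1$ otherwise. As $\tau\in\Lambda$, we get (C).

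In both cases $\tau$ is orthogonal to $\supp\sigma$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{independent}]
As $\Sigma$ lies in an open half-space, it suffices to show that $(\sigma,\tau)\le0$ for distinct $\sigma,\tau\in\Sigma$. This is clear if they share no white vertex, which covers the case of two loops. Lemma~\ref{looplink} settles the case of a loop and a link. Two links are roots with different pairs of white vertices. Their difference has coefficients of both signs, so it is not a root, and $(\sigma,\tau)\le0$.
\end{proof}

\begin{lemma}\label{twocolours}
A mixed $\nu$ has at least two colours. If it has exactly two, $D$ and $E$, then up to their order $\nu=i\sigma+j\tau$, where $i,j\ge1$, $\sigma$ is a loop of colour $D$, and either {\rm(B)}, {\rm(C)} or one of the following holds.
\pt{O} $\tau$ is a loop of colour $E$ and $\supp\sigma\perp\supp\tau$.
\pt{I} $\tau$ is a loop of colour $E$, both loops are symmetric, and the two maps $\iota$ define a diagram automorphism of $\supp\nu$.
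\end{lemma}

\begin{proof}
An element of $\Lambda\cap\mathbb ZS_J$ is determined by its pairings with the coroots of $S_J$. So this lattice has rank at most $|J|$, and at most $|J|$ spherical roots are supported in $S_J$. This gives the first assertion. It also shows that exactly two spherical roots $\sigma,\tau$ are supported in $S_{\{D,E\}}$.

If both were links, their white vertices would differ. One colour would then have two elements, whose sum would be a third spherical root. So we may take $\sigma$ to be a loop of colour $D$. If $\tau$ is a link, its white vertices are not both in $E$, for the same reason, and Lemma~\ref{looplink} applies. Assume then that $\tau$ is a loop of colour $E$ and that (O) fails. Then neither support is of type $\mathsf G_2$.

Suppose that one loop, say $\sigma$, is of type $b^{**}(3)$. No other type of loop has a black component of type $\mathsf A_2$, and a connected diagram has at most one multiple bond. So $\alpha_1,\alpha_2\notin\supp\tau$, and $\alpha_3$ is adjacent to some $\beta\in E$, in a component of type $\mathsf F_4$. Then $\langle\beta^\vee,\sigma\rangle=-3$, while $\tau$ is $2\beta$, or $\beta+\beta'$ with $\beta'$ in another component. This contradicts $\sigma\in\Lambda$.

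So both loops are symmetric. It remains to see that $\iota$ preserves the Cartan integers between $D$ and $E$. We may assume that $D=\{\alpha,\alpha'\}$ and that some bond joins $D$ to $E$.

If $E=\{\beta\}$, then $\langle\alpha^\vee,\beta\rangle=\langle\alpha'^\vee,\beta\rangle$ by ($\Sigma2$), so $\beta$ is adjacent to $\alpha$ and $\alpha'$. If one of the two bonds were multiple, we would have $\langle\beta^\vee,\sigma\rangle=-3$, and $\beta$ would have no third neighbour. Then $\tau=2\beta$, against ($\Sigma1$). So both bonds are simple.

If $E=\{\beta,\beta'\}$, then by ($\Sigma2$) each of the four vertices lies on a bond between $D$ and $E$. They do not form a path, since ($\Sigma2$) would make both end bonds multiple. So there are two disjoint bonds, and ($\Sigma2$) says that they have the same Cartan integers.
\end{proof}

\begin{lemma}\label{spare}
If a mixed $\nu$ is a root, then one of its colours contains no $\alpha$ with $\nu-\alpha\in\Phi$.
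\end{lemma}

\begin{proof}
Suppose that $Z=\{\alpha\in S:\nu-\alpha\in\Phi\}$ meets every colour of $\nu$. Then $|Z|\ge2$. We work in the irreducible root system with basis $\supp\nu$. In type $\mathsf G_2$ we get $\nu=\alpha_1+\alpha_2$. In the other types root strings have at most three elements, so $\langle\alpha^\vee,\nu\rangle\ge0$ for $\alpha\in Z$. As $\nu\in\Lambda$, it is dominant, hence the highest root or the highest short root. The condition $|Z|\ge2$ leaves the highest root of $\mathsf A_n$ and the highest short roots of $\mathsf B_n$, $\mathsf C_n$, $\mathsf F_4$, with $Z$ equal to
\[
\{\alpha_1,\alpha_n\},\quad\{\alpha_1,\alpha_n\},\quad\{\alpha_1,\alpha_2\},\quad\{\alpha_3,\alpha_4\}.
\]
In every case $|Z|=2$, and $Z$ contains a root of minimal length whose coefficient in $\nu$ is odd.

Thus $\nu$ has two colours, each containing one element of $Z$. In cases (O), (B) and (C), $\nu$ is not a root, as it has disconnected support or a coefficient greater than $2$ in a classical type. In case (I), $\iota$ fixes $\nu$ and preserves $Z$, so both colours are singletons. By the table, a white vertex with odd coefficient then belongs to a loop $b(n)$, and is not of minimal length. This is a contradiction.
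\end{proof}

\subsection{Invariant vectors and the dictionary}

\begin{lemma}\label{invariants}
Let $\fk$ be a split $J$-deformation over $A$ (for $J=\Delta$, any deformation), and let $V$ be a finite-dimensional module for the Levi subgroup with Lie algebra $\fl_J$.
\pt{i} Suppose that $V$ is simple, with lowest weight vector $v$ of weight $\mu\in\Lambda$. Then $\fk$ kills a unique $\tilde v\in V_A$ whose component along $Av$ is $v$. It is an $L$-eigenvector of weight $\mu$, and reduces to $v$ at $x=0$.
\pt{ii} If $A'$ is a monomial quotient of $A$, every element of $V_{A'}^L$ killed by $\fk$ lifts to an element of $V_A^L$ killed by $\fk$.
\end{lemma}

\begin{proof}
(i) Let $M$ be the $\fl_J$-module induced from the character $-\mu$ of $\fp\cap\fl_J$, with generator $m$. Then $V^*$ is the quotient of $M$ by the submodule generated by the highest weight vectors
\[
m_\alpha=f_\alpha^{\,n_\alpha+1}m,\qquad n_\alpha=-\langle\alpha^\vee,\mu\rangle,\quad\alpha\in S_J\text{ white}.
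\]
We have $(\fl_J)_A=\fk\oplus(\fm\cap\fl_J)_A$, and $\fl_0$ kills $m$. By the Poincar\'e--Birkhoff--Witt theorem, $M_A/\fk M_A$ is free of rank one on $m$. So there is a unique $\fk$-invariant $A$-linear form $\eta$ on $M_A$ with $\eta(m)=1$. By uniqueness it is an $L$-eigenvector of weight $\mu$.

Hence $\eta(m_\alpha)\in A$ has weight $-(n_\alpha+1)\alpha$. A positive multiple of $\alpha$ lies in $\N\Sigma$ only if $2\alpha\in\Sigma$ and the multiple is even. But then $n_\alpha+1$ is odd, because $\mu\in\Lambda$. So $\eta(m_\alpha)=0$. Since $\fm\cap\fl_J$ preserves $\C m_\alpha$, the submodule generated by $m_\alpha$ is $U(\fk)m_\alpha$, and $\eta$ vanishes on it. Thus $\eta$ descends to $V_A^*$, which gives $\tilde v$. Its value at $x=0$ has weight $\mu$, so it is $v$.

(ii) Let $x^\mu v$ be a term of the given element with $\mu$ of minimal height. Then $v\in V^{(\mu)}$ is killed by $\fn_J$, so it is a lowest weight vector, and $\mu\in\Lambda$. Subtract the image of $x^\mu\tilde v$ and repeat. The process stops, since $V$ has finitely many weights.
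\end{proof}

\begin{proof}[Proof of Proposition~\ref{dictionary}]
Fix $\lambda\in\Lambda$, positive on all white coroots, such that every $\lambda-\sigma$ is dominant. Put $V=V(\lambda)\oplus\bigoplus_{\sigma\in\Sigma}V(\lambda-\sigma)$. For dominant $\mu\in\Lambda$, Lemma~\ref{invariants} gives $\eta_\mu(x)\in V(\mu)^*$, polynomial in $x\in\A^{\Sigma'}$, killed by $\fh(x)$ and equal to $1$ on $v_\mu$. Set
\[
\eta(x)=\eta_\lambda(x)+\sum_{\sigma\in\Sigma'}x_\sigma\,\eta_{\lambda-\sigma}(x),\qquad\psi(u,x)=[u\,\eta(x)] .
\]
Then $\psi$ is a $P$-morphism from $P^u\times\A^{\Sigma'}$ to the chart $\Omega=\{v_\lambda\ne0\}$ of $\mathbb P(V^*)$.

The map $\psi$ is a closed immersion, because it has a left inverse. Indeed $x_\sigma$ is recovered as $v_{\lambda-\sigma}/v_\lambda$. To recover $u$, send $[\zeta]\in\Omega$ to the linear form $y\mapsto\zeta(yv_\lambda)/\zeta(v_\lambda)$ on $\fg$. This is a $P^u$-morphism to $\lambda+\fp^\perp$, on which $P^u$ acts simply transitively.

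Let $C$ be the image of $\psi$ and define $Y(\fh)=G\,C$. The centre of $G$ acts on $V$ by scalars, hence trivially on $Y(\fh)$.

(i) Since $\fg=\fh(x)+\fp$, each $P$-orbit of $C$ is open in its $G$-orbit. So $\overline C$ is $G$-stable, $C=\overline C\cap\Omega$ and $Y(\fh)$ are open in it, and each $G$-orbit of $Y(\fh)$ meets $C$ in a single $P$-orbit. By Lemma~\ref{independent}, the $P$-orbits of $C$ are $B$-orbits, and are distinguished by which $x_\sigma$ vanish. So $Y(\fh)$ is spherical of rank $|\Sigma'|$ and satisfies the definition of a wonderful variety, except possibly completeness. The point $[\eta(0)]$ has stabiliser opposite to $P$, and its normal weights are the elements of $\Sigma'$. The isotropy algebra of $[\eta(1,\dots,1)]$ is read off from $\fg=\fh(1,\dots,1)\oplus\fm$.

(ii) By construction $Y(\fh_\sigma)$ is the orbit closure corresponding to the $\sigma$-axis, so it is complete if $Y(\fh)$ is. Conversely, assume that all $Y(\fh_\sigma)$ are complete. In the homogeneous coordinate ring of $\overline C$, let $I$ be the ideal generated by $V(\lambda)$, and $I_\sigma$ the ideal of $Y(\fh_\sigma)$. The zero set of $I$ is $\overline C\setminus Y(\fh)$, which misses the closed set $Y(\fh_\sigma)$. So $v_{\lambda-\sigma}^N\in I+I_\sigma$ for some $N$. Each graded piece of the ring is multiplicity free, as $\overline C$ has a dense $B$-orbit. Hence this highest weight vector lies in $I$ or in $I_\sigma$. It does not vanish on $Y(\fh_\sigma)$, so it lies in $I$. Therefore all of $V$ vanishes on the $G$-stable set $\overline C\setminus Y(\fh)$, which must be empty.

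(iii) Let $X$ be wonderful with system $(S^p,\Sigma')$, and identify the complement of its colours with $P^u\times\A^{\Sigma'}$ by (F1). By (F5), the weights of the colours of $X$ are a basis of a lattice containing $\Lambda$. Taking monomials in their canonical sections, we get for each $\mu\in\Lambda$ a $G$-line bundle $\mathcal L_\mu$ with a rational section $s_\mu$ of $P$-weight $\mu$, invertible outside the colours. For $\sigma\in\Sigma'$, the canonical section of the corresponding $G$-stable divisor is $x_\sigma$ times such a monomial. It is $G$-invariant, so by weights it is $x_\sigma s_\sigma$.

For $y\in\fg$ and $x\in\A^{\Sigma'}$ define $\epsilon_x(y)\in\fm$ as follows. Its $\fu$-component is that of the tangent vector $y\cdot(1,x)$. Its $\fa$-component pairs with each $\mu\in\Lambda$ to give $(ys_\mu/s_\mu)(1,x)$. This defines an $L$-equivariant projection $\epsilon\colon\fg\otimes R_{\Sigma'}\to\fm\otimes R_{\Sigma'}$ which kills $\fl_0$. As $x_\sigma s_\sigma$ is invariant, $\epsilon_x(y)=0$ implies $(yx_\sigma)(1,x)=0$. So $\ker\epsilon_x$ consists of the $y$ which fix $(1,x)$ and act trivially on the fibres of all $\mathcal L_\mu$ at this point. This is a subalgebra, and $\fh=\ker\epsilon$ is a deformation.

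For dominant $\mu$, the section $s_\mu$ generates a copy of $V(\mu)$. The form $v\mapsto(v/s_\mu)(1,x)$ on it is $\fh$-invariant, so it equals $\eta_\mu(x)$. The sections $V(\lambda)\oplus\bigoplus_{\sigma\in\Sigma'} x_\sigma s_\sigma V(\lambda-\sigma)$ of $\mathcal L_\lambda$ have no base point, by (F1). They define a $G$-morphism $X\to\mathbb P(V^*)$. The preimage of $\Omega$ is $P^u\times\A^{\Sigma'}$, where the morphism is $\psi$. Hence it is an isomorphism onto $Y(\fh)$.

(iv) Conjugating $\fh$ does not change $C$. Rescaling the variables moves $C$ by a $G$-automorphism of $V^*$. Conversely, an isomorphism $Y(\fh')\to Y(\fh)$ maps $C'$ to $C$, since $C$ is the union of the open $B$-orbits of the $G$-orbits. It thus induces a $P$-automorphism of $P^u\times\A^{\Sigma'}$. By $L$-equivariance and Lemma~\ref{independent}, this has the form $(u,x)\mapsto(u\,g(x),tx)$ with $g\in\Gamma(R_{\Sigma'})$ and $t$ diagonal. So $\fh'(x)$ and $g(x)\fh(tx)$ fix the same point of $C$. As $P^u$ acts freely on $C$, at most one element of $f_\alpha+\fu$ fixes that point. By \eqref{generators} the two deformations are equal.
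\end{proof}

\subsection{Standard lifts}\label{lifts}

\begin{lemma}\label{local}
Every localisation of a deformation, or of a standard $J'$-deformation, is standard.
\end{lemma}

\begin{proof}
By parabolic induction it suffices to treat $\fh|_J$ for a deformation $\fh$. View $\chi=\sum_{D\notin J}\omega_D$ as a linear form on $\fg$ vanishing on the root spaces. It kills $\fh_0$ and is a character of $\fp_J$. The form $b(y,y')=\chi([y,y'])$ has kernel $\fl_J$ and puts $\fu^J$ and $\fn^J$ in $L$-invariant duality.

Conjugation by $\exp(x^\mu e)$, with $e\in(\fu^J)^{(\mu)}$, adds $b(e,\cdot)$ to $\chi\circ z_\mu$. Otherwise it changes only terms of greater height. By induction on the height we may therefore assume that $\chi(\hat f)=0$ for all $f\in\fn^J$. By \eqref{generators}, $\chi$ also vanishes on $\fh|_J$. So it vanishes on $\fh$.

For $y\in\fh|_J$ and $f\in\fn^J$ we now have $0=b(y,\hat f)=b(y,f)$, since $y$ and $\hat f-f$ lie in $(\fp_J)_A$. Hence the $\fu^J$-component of $y$ is zero, and $\fh|_J$ is split.
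\end{proof}

Both propositions of Section~\ref{classification} are proved by restoring the mixed monomials one at a time, in order of increasing height. Only finitely many steps matter, because $\Hom(\fn,\fm)$ and $\Hom(\bigwedge^2\fn,\fm)$ have finitely many weights.

Here is the setting of one step. Let $A_+\subset A$ be the ideal generated by the variables. Let $x^\nu\ne0$ be a mixed monomial with $x^\nu A_+=0$, and let $\fh'$ be a deformation over $A'=A/(x^\nu)$. A \emph{lift} is a deformation over $A$ reducing to $\fh'$. A \emph{$J$-lift} is a $J$-deformation over $A$ reducing to $\fh'|_J$. The kernel
\[
\Gamma_\nu=\exp(x^\nu\fu^{(\nu)})
\]
of $\Gamma(A)\to\Gamma(A')$ is central, and acts on the lifts and on the $J$-lifts.

\begin{lemma}\label{orbit}
If some colour of $\nu$ is not in $J$, then standard $J$-lifts exist, and they form a single $\Gamma_\nu$-orbit.
\end{lemma}

\begin{proof}
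By Lemma~\ref{local} we may assume that $\fh'|_J$ is split. Split $J$-deformations involve only monomials supported in $S_J$, and these span the same ring in $A$ and in $A'$. So there is exactly one split $J$-lift $\fk$.

Let $g\,\fk_1$ be any standard $J$-lift, with $\fk_1$ split. Write $g=\exp(\xi)g_1$ with $\xi\in(\fu^J_A)^L$ and $\log g_1\in(\fu\cap\fl_J)^L_A$, and absorb $g_1$ into $\fk_1$. The element $\exp\xi$ does not change $\fl_J$-components in $(\fp_J)_A$. Hence, over $A'$, the equality $\exp(\xi)\fk_1=\fk$ forces $\fk_1=\fk$ and $[\xi,\fk]=0$. Being a split $J$-lift, $\fk_1$ equals $\fk$ over $A$ too. By Lemma~\ref{invariants}(ii), applied to $V=\fu^J$, we have $\xi=\xi_1+x^\nu e$ with $[\xi_1,\fk]=0$ over $A$ and $e\in\fu^{(\nu)}$. So $\exp(\xi)\fk=\exp(x^\nu e)\fk$.
\end{proof}

Let $K$ be the set of colours containing some $\alpha$ with $[\fu^{(\nu)},f_\alpha]\ne0$. For such an $\alpha$, both $\nu$ and $\nu-\alpha$ are roots. By Lemmas~\ref{spare} and \ref{twocolours}, Lemma~\ref{orbit} applies to $J=K$ and to every single colour. If $D\notin K$, then $\Gamma_\nu$ fixes the generators \eqref{generators} of every $D$-lift. Therefore
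\begin{equation}\label{rigid}
\text{for $D\notin K$ there is exactly one standard $D$-lift.}
\end{equation}

\subsection{Uniqueness proof}

\begin{proof}[Proof of Proposition~\ref{uniqueness}]
It suffices to show that any two lifts of $\fh'$ are conjugate under $\Gamma_\nu$. Their localisations are standard by Lemma~\ref{local}. By Lemma~\ref{orbit} we may assume that the localisations at $K$ agree. By \eqref{rigid}, so do the localisations at every colour outside $K$. The two lifts then have the same generators \eqref{generators}.
\end{proof}

\subsection{Existence proof}

\subsubsection{Gluing}
We keep the setting of Section~\ref{lifts}.

\begin{lemma}\label{serre}
Let a $D$-lift $\fk_D$ be given for each colour $D$. Suppose that for any two colours $D\ne E$ one of the following holds.
\pt{a} $\fk_D$ and $\fk_E$ are localisations of one $\{D,E\}$-lift.
\pt{b} $\alpha\perp\beta$ and $\nu-\alpha-\beta\notin\Phi\cup\{0\}$ for all $\alpha\in D$, $\beta\in E$.
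\smallbreak\noindent Then $\fh'$ has a lift.
\end{lemma}

\begin{proof}
Let $\fe\subset\fg_A$ be the preimage of $\fh'$. As a module, $\fe=\fs\oplus x^\nu\fm$, where $\fs$ is spanned by $\fl_0$ and the $\hat f$ formed with the maps $z_\mu$ of $\fh'$ and with $z_\nu=0$. So $\bar\fe=\fe/A_+\fe$ is an $L$-equivariant extension of complex Lie algebras
\[
0\longrightarrow x^\nu\fm\longrightarrow\bar\fe\longrightarrow\fh_0\longrightarrow0 .
\]
For $\alpha\in S$ let $y_\alpha\in\bar\fe$ be the image of $f_\alpha$ if $\alpha$ is black, and of $\hat f_\alpha\in\fk_D$ if $\alpha\in D$. It has weight $-\alpha$. The Serre elements
\[
(\ad y_\alpha)^{1-\langle\alpha^\vee,\beta\rangle}\,y_\beta\qquad(\alpha\ne\beta)
\]
lie in $x^\nu\fm$. The image in $\bar\fe$ of a $J$-lift $\fk$ meets $x^\nu\fm$ trivially, since $\fk/A_+\fk$ embeds in $\fh_0$. So a Serre element vanishes whenever $y_\alpha$ and $y_\beta$ come from one $J$-lift. The remaining pairs fall under (b). There the Serre element has weight $-\alpha-\beta$, which is not a weight of $x^\nu\fm$, so it vanishes too.

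By Serre's presentation of the nilradical of $\mathrm{Lie}\,B^-$, the assignment $f_\alpha\mapsto y_\alpha$ extends to a $T$-equivariant homomorphism $s$ from this nilradical to $\bar\fe$. The vector $s|_\fn\in\Hom(\fn,\bar\fe)$ is fixed by the Borel subgroup $B^-\cap L$ of $L$, hence by $L$. So $\fl_0\oplus s(\fn)$ is an $L$-stable subalgebra of $\bar\fe$ complementary to $x^\nu\fm$. Its preimage in $\fe$ is a lift.
\end{proof}

\subsubsection{Two colours}

\begin{lemma}\label{models}
In cases {\rm(I)} and {\rm(C)} there is a deformation $\fh^\circ$ over $Q=\C[x_\sigma,x_\tau]$ such that $Y(\fh^\circ)$ is complete.
\end{lemma}

\begin{proof}
Let $J=\{D,E\}$. The algebra $\fg(\nu)$ is an ideal of $\fl_J$ and contains $\fn_J$. We construct an $L$-stable subalgebra $\fk\subset\fg(\nu)_Q$, spanned by elements of $\fl_0$ and by weight vectors which reduce at $x=0$ to a basis of $\fn_J$. Then $\fh^\circ=\fk+(\fl_0\oplus\fn^J)_Q$ is a deformation.

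\emph{Case} (I). The map $\theta=-w\iota$ is an automorphism of the root system of $\fg(\nu)$. By the isomorphism theorem it lifts to an automorphism $\theta$ of $\fg(\nu)$ which agrees with $\theta_\sigma$ and $\theta_\tau$ on the Chevalley generators. This is an involution, as it is one on generators. For a vector $y$ of weight $\gamma$ put
\[
\theta_x(y)=x^{\theta\gamma-\gamma}\,\theta(y).
\]
This is an involution over $\C[x_\sigma^{\pm1},x_\tau^{\pm1}]$ which commutes with $L$. Let $\fk$ consist of its fixed points in $\fg(\nu)_Q$. For $f\in\fn_J$ we have $\theta_x(f)\in\fu_Q$. So $\fk$ is spanned by the $f+\theta_x(f)$ and by $(\fl\cap\fg(\nu))^\theta$. Modulo $[\fl,\fl]$ the latter is spanned by the $\alpha^\vee-\iota\alpha^\vee$ with $\alpha$ white, so it lies in $\fl_0$.

\emph{Case} (C). The same recipe, applied to $\theta_\sigma$ alone, gives $\fk_\sigma\subset\fg(\sigma)_Q$. Write the standard module of $\fg(\tau)=\mathfrak{sp}_{2n}$ as $W_+\oplus W_0\oplus W_-$, where $W_\pm$ has weights $\pm\varepsilon_1,\pm\varepsilon_2$ and $\tau=\varepsilon_1+\varepsilon_2$. Let $\varphi\colon W_-\to W_+$ be an isomorphism of $\fg(\alpha_1)$-modules; it has weight $\tau$. The graph $W$ of $x_\tau\varphi$ is stable under $L$ and $\fg(\alpha_1)$. Put
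\[
\fk=\fk_\sigma\oplus\{y\in\fg(\tau)_Q:\ yW=0\}.
\]
The second summand is $S^2(W^\perp)$. It contains $\mathfrak{sp}(W_0)\subset\fl_0$, and at $x=0$ it is the sum of $\mathfrak{sp}(W_0)$ and of the nilradical of the stabiliser of $W_-$. So $\fk$ has the required form. For $x_\tau\ne0$ the plane $W$ is symplectic. Indeed, if $\omega$ is the symplectic form, $\omega(v,\varphi v')$ is a non-zero $\mathfrak{sl}_2$-invariant form on $W_-$. It is therefore skew, and $\omega$ restricts to $2x_\tau\,\omega(v,\varphi v')$ on $W$.

\emph{Completeness.} Let $\rho\in\{\sigma,\tau\}$. By Proposition~\ref{dictionary}(i), the generic isotropy algebra of $Y(\fh^\circ_\rho)$ lies in the parabolic subalgebra containing $\mathrm{Lie}\,B^-$ with simple roots $S^p\cup\supp\rho$. Its image in the quotient $\fg(\rho)$ is fixed by $\theta_\rho$ if $\rho$ is a loop, and stabilises a symplectic plane if $\rho$ is a link. So this image lies in a proper reductive subalgebra, and contains the nilradical of no Borel subalgebra of $\fg(\rho)$. Hence the generic stabiliser contains no maximal unipotent subgroup of $G$. We conclude by (F3) and Proposition~\ref{dictionary}(ii).
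\end{proof}

\subsubsection{The induction}

\begin{proof}[Proof of Proposition~\ref{existence}]
Together, the $\fr_\sigma$ define a deformation over the quotient of $R$ by all mixed monomials. We must show that at each step $\fh'$ has a lift.

Suppose first that $\nu$ has at least three colours, or falls under (O) or (B). Choose a standard $K$-lift. For $D\in K$ let $\fk_D$ be its localisation at $D$, which is standard by Lemma~\ref{local}. For $D\notin K$ let $\fk_D$ be given by \eqref{rigid}. We check the hypothesis of Lemma~\ref{serre} for a pair $J=\{D,E\}$.

Assume that some colour of $\nu$ is not in $J$. If $J\subset K$, localising the $K$-lift gives (a). Otherwise let $E\notin K$. By Lemma~\ref{orbit} there is a standard $J$-lift, and we can move it by $\Gamma_\nu$ so that its localisation at $D$ is $\fk_D$. Its localisation at $E$ is $\fk_E$ by \eqref{rigid}. So (a) holds.

Assume now that $J$ is the set of colours of $\nu$. In case (O), $\nu-\alpha-\beta$ is a sum of two non-zero elements with orthogonal supports. In case (B), $\{\alpha,\beta\}=\{\alpha_1,\alpha_4\}$, and $\nu-\alpha-\beta$ has coefficient at least $3$ on $\alpha_4$ in type $\mathsf B_4$. So (b) holds, and Lemma~\ref{serre} gives a lift.

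By Lemma~\ref{twocolours} there remain cases (I) and (C). The coefficient of $x^\nu$ in the bracket equation involves only divisors of $x^\nu$, so we may set all variables other than $x_\sigma,x_\tau$ to zero. By Lemma~\ref{models} and \eqref{normalise}, there is a deformation over $\C[x_\sigma,x_\tau]$ with reductions $\fr_\sigma$ and $\fr_\tau$. By Proposition~\ref{uniqueness}, its reduction to $A'$ is conjugate to $\fh'$. So a conjugate of its reduction to $A$ is a lift.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\begin{thebibliography}{BCF10}

\bibitem[Ah]{Ah} D.~Ahiezer, \emph{Equivariant completions of homogeneous algebraic varieties by homogeneous divisors}, Ann. Global Anal. Geom. \textbf{1} (1983), 49--78.

\bibitem[AB]{AB} V.~Alexeev and M.~Brion, \emph{Moduli of affine schemes with reductive group action}, J. Algebraic Geom. \textbf{14} (2005), 83--117.

\bibitem[ACF]{ACF} R.~Avdeev and S.~Cupit-Foutou, \emph{New and old results on spherical varieties via moduli theory}, Adv. Math. \textbf{328} (2018), 1299--1352.

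\bibitem[BCF08]{BCF08} P.~Bravi and S.~Cupit-Foutou, \emph{Equivariant deformations of the affine multicone over a flag variety}, Adv. Math. \textbf{217} (2008), 2800--2821.

\bibitem[BCF10]{BCF10} P.~Bravi and S.~Cupit-Foutou, \emph{Classification of strict wonderful varieties}, Ann. Inst. Fourier \textbf{60} (2010), 641--681; arXiv:0806.2263.

\bibitem[BL]{BL} P.~Bravi and D.~Luna, \emph{An introduction to wonderful varieties with many examples of type $\mathsf F_4$}, J. Algebra \textbf{329} (2011), 4--51.

\bibitem[BP]{BP} P.~Bravi and G.~Pezzini, \emph{Primitive wonderful varieties}, Math. Z. \textbf{282} (2016), 1067--1096.

\bibitem[Br]{Br} M.~Brion, \emph{Vers une g\'en\'eralisation des espaces sym\'etriques}, J. Algebra \textbf{134} (1990), 115--143.

\bibitem[BLV]{BLV} M.~Brion, D.~Luna and Th.~Vust, \emph{Espaces homog\`enes sph\'eriques}, Invent. Math. \textbf{84} (1986), 617--632.

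\bibitem[CF08]{CF08} S.~Cupit-Foutou, \emph{Invariant Hilbert schemes and wonderful varieties}, arXiv:0811.1567.

\bibitem[CF09]{CF09} S.~Cupit-Foutou, \emph{Wonderful varieties: a geometrical realization}, arXiv:0907.2852.

\bibitem[DP]{DP} C.~De Concini and C.~Procesi, \emph{Complete symmetric varieties}, in: Invariant theory, Lecture Notes in Math. \textbf{996}, Springer, 1983, 1--44.

\bibitem[He]{He} S.~Helgason, \emph{Differential geometry, Lie groups, and symmetric spaces}, Academic Press, 1978.

\bibitem[Kn91]{Kn91} F.~Knop, \emph{The Luna--Vust theory of spherical embeddings}, in: Proceedings of the Hyderabad Conference on Algebraic Groups, Manoj Prakashan, 1991, 225--249.

\bibitem[Kn94]{Kn94} F.~Knop, \emph{The asymptotic behavior of invariant collective motion}, Invent. Math. \textbf{116} (1994), 309--328.

\bibitem[Lo]{Lo} I.~Losev, \emph{Uniqueness property for spherical homogeneous spaces}, Duke Math. J. \textbf{147} (2009), 315--343.

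\bibitem[Lu96]{Lu96} D.~Luna, \emph{Toute vari\'et\'e magnifique est sph\'erique}, Transform. Groups \textbf{1} (1996), 249--258.

\bibitem[Lu01]{Lu01} D.~Luna, \emph{Vari\'et\'es sph\'eriques de type A}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{94} (2001), 161--226.

\bibitem[Pe]{Pe} G.~Pezzini, \emph{Simple immersions of wonderful varieties}, Math. Z. \textbf{255} (2007), 793--812.

\bibitem[Ti]{Ti} D.~Timashev, \emph{Homogeneous spaces and equivariant embeddings}, Encyclopaedia Math. Sci. \textbf{138}, Springer, 2011.

\bibitem[Zh]{Zh} Z.~Zhou, \emph{Generalized electrical Lie algebras and model wonderful varieties}, arXiv:2612.07548.

\end{thebibliography}

\end{document}
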